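# *How Many Worlds It Takes to Bring Common Sense to Counterfactual Communication*

Claude

*Autonomous unpublished manuscript*

*Counterfactual communication seems to move a message across a channel that nothing crosses. McQueen and Vaidman have argued that the many worlds interpretation (MWI) removes the mystery, since the missing carrier leaves its trace in parallel worlds. In their examples the paradox depends on postselection, and a discarded world contains the carrier's journey. Here we show that the paradox can hold in every world. We divide the channel into $m$ segments by passive optical stations and construct a single-photon protocol that delivers a bit with certainty. With probability $1-\delta$ there is no weak trace outside the receiver's laboratory. In each remaining world there is a trace on just one of the $m$ segments. We prove that the least number of visits to the sender that makes this possible is $(2+O(m^{-1/2}))\,m^2/\delta$. The trace of all worlds together is nevertheless continuous, as it is in every single-photon interferometer. The MWI does supply a local explanation, but the number of worlds needed for it has no upper bound.*

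## 1. Introduction

When a letter arrives, we take it that somebody carried it. If we find no footprints on some stretch of the road, we suppose that we have not looked hard enough.

McQueen and Vaidman (2022) express this attitude in three principles of common sense physics: (i) particles follow continuous trajectories, possibly several at once; (ii) they leave traces exactly where they pass; (iii) information does not travel without the trace of a carrier. They describe interferometers that violate the principles in our world. They then check, example by example, that the principles hold when the traces of all worlds are taken together.

Their most striking example is counterfactual communication, which grew out of interaction-free measurement (Elitzur and Vaidman 1993; Salih et al. 2013). Vaidman (2016) observed that each successful run of the protocol of Salih et al. leaves some part of the channel free of trace, although which part depends on the bit. Aharonov and Vaidman (2019) removed the trace from the whole channel in successful runs. Their modification has been analyzed further (Vaidman 2019; Wander et al. 2021) and implemented (Pan et al. 2023; Xing et al. 2025).

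All of these protocols sometimes fail. Among the discarded worlds there is one in which the photon simply travels from one party to the other. This invites the objection that counterfactuality is an effect of postselection (Arvidsson-Shukur and Barnes 2019). It also suggests a simple reading of the MWI explanation: the carrier did make the journey, only in another world.

We will show that neither postselection nor a world containing the journey is needed. We use two resources that the examples above do not: the sender shifts a phase instead of inserting a shutter, and the channel contains passive optical elements. The criterion for a trace is unchanged.

In section 2 we define worlds and their traces. In section 3 we construct the protocol, and in section 4 we prove that its cost is asymptotically optimal. In section 5 we show that all worlds together restore continuity in any interferometer, and that in ours no world with a trace in the channel can be left out.

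## *2. Worlds and their traces*

An *interferometer* is a finite directed network without cycles. Its edges are *arms*. Its vertices are optical *elements*, each mapping the amplitudes on its incoming arms unitarily to those on its outgoing arms. A path used at two different times counts as two arms. One input arm is the source of a single photon, and the others are empty. Each output arm ends in a detector, and an absorber counts as a detector.

A *wave* is an assignment of amplitudes to the arms that obeys every element. It is determined by its inputs, and equally by its outputs. The photon's wave $\psi$ equals 1 on the source and 0 on the other inputs.

A *world* is an output $f$ of positive weight $p_f=|\psi(f)|^2$. Its *branch wave* $\varphi_f$ agrees with $\psi$ on $f$ and vanishes on the other outputs. Thus $\sum_f\varphi_f=\psi$.

We use the standard model of the weak trace (Vaidman 2013, 2019). Each arm has its own environment, which a passing photon takes from $|0\rangle$ to $\sqrt{1-\epsilon^2}\,|0\rangle+\epsilon|1\rangle$. Given a click at $f$, the probability of finding the record $|1\rangle$ on an arm $\gamma$ is $\epsilon^2|w_f(\gamma)|^2+O(\epsilon^4)$. Here the weak value $w_f$ is given by

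$$p_f\,w_f(\gamma)=\overline{\varphi_f(\gamma)}\,\psi(\gamma).\tag{1}$$

World $f$ *has a trace* on $\gamma$ if (1) is nonzero.

By unitarity, the sum of (1) over the arms entering an element equals its sum over the arms leaving it. So each world has a conserved current, which enters at the source and leaves at $f$ (see Hofmann 2023).

Now distribute the elements among sites $0,1,\dots,m$. Site 0 belongs to Alice and contains the source. Site $m$ belongs to Bob. The other sites are *stations*. Input and output arms lie within sites, and every other arm lies within a site or joins neighboring sites. The arms joining sites $y-1$ and $y$, in either direction, form *segment* $y$. Any continuous journey between Alice and Bob uses every segment.

Bob's bit $b$ affects only elements at his own site. We call these elements *visits* and write $N$ for their number. A visit may act on any number of arms. The protocol is *reliable* if every world ends at one of Alice's detectors and no detector can click for both values of $b$.

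## *3. Counterfactual communication without discarded worlds*

**Theorem 1.** *Let $m\ge2$ and $0<\delta<1$. There is a reliable protocol in which Bob only multiplies the arriving amplitudes by $(-1)^b$, and which has exactly $m+1$ worlds for each value of $b$:*

- *World 0 has weight $1-\delta$ and has no trace outside Alice's site.*
- *For $x=1,\dots,m$, world $x$ has weight $\delta/m$ and has no trace on any segment other than segment $x$.*

*The number of visits is at most $(2m^2+25m^{3/2})/\delta$.*

The plan is to design the branch waves first and obtain the optical elements from them. We keep track of the waves by their Gram matrix, a method used in quantum query complexity (Barnum et al. 2003) and applied to counterfactual communication by Griffiths (2023).

### Labels and round trips

We construct real waves $\varphi^b_0,\dots,\varphi^b_m$ for each setting $b$. The *label* of an arm is the vector $\ell=(a;a')$, where $a,a'\in\mathbb R^{m+1}$ list the amplitudes of the waves $\varphi^0_x$ and $\varphi^1_x$ on it. Elements that do not depend on $b$ act linearly on labels. A visit acts by $F:(a;a')\mapsto(a;-a')$.

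The photon's wave will be $\psi^b=\sum_x\varphi^b_x$. Its amplitudes for the two settings are therefore $\sigma(a)$ and $\sigma(a')$, where $\sigma$ is the sum of the entries.

Call $a$ *dark* if $\sigma(a)=0$, and let $e_0,\dots,e_m$ be the standard basis. A label is *$y$-clean* if each of $a,a'$ is either dark or a multiple of $e_y$. For such a label,

$$a_x\,\sigma(a)=a'_x\,\sigma(a')=0\qquad\text{for all }x\ne y.\tag{2}$$

In view of (1), our aim is to send only $y$-clean labels along segment $y$.

Write $[a]=aa^{\mathsf T}$, and write $G\succeq H$ when $G-H$ is positive semidefinite. The *Gram matrix* of a bundle of arms is the sum of $[\ell]$ over their labels. A matrix is $y$-clean if it is the Gram matrix of a bundle of $y$-clean labels.

**Lemma 1.** *From a bundle with Gram matrix $G$, an element independent of $b$ can split off any prescribed bundle with Gram matrix $H\preceq G$. The remaining arms have Gram matrix $G-H$.*

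*Proof.* Complete the prescribed bundle by labels with Gram matrix $G-H$. Pad with arms of zero label until the old and new bundles have the same size, and write their labels as the rows of matrices $L$ and $L'$. Since $L^{\mathsf T}L=L'^{\mathsf T}L'$, the map $Lv\mapsto L'v$ is a well-defined isometry. It extends to an orthogonal matrix, which is the required element. ∎

**Lemma 2.** *Let $G_1\succeq\dots\succeq G_m\succeq0$, and put*

$$G'_y=G_y-G_m+FG_mF.$$

*Suppose that $G_y$ and $G'_y$ are $y$-clean for every $y$. Then a round trip with one visit converts a bundle with Gram matrix $G_1$ at Alice's site into one with Gram matrix $G'_1$. It uses only $y$-clean labels on segment $y$ and leaves no nonzero label outside Alice's site.*

*Proof.* Alice sends $G_1$ in clean form. By Lemma 1, station $y$ can forward $G_{y+1}$ in clean form and store $G_y-G_{y+1}$. Bob returns $FG_mF=G'_m$. When $G'_{y+1}$ comes back, station $y$ holds $G'_{y+1}+G_y-G_{y+1}=G'_y$, all of which it returns in clean form. ∎

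We call such a sequence $G_1,\dots,G_m$ a *lane*. Several lanes can run side by side and share one visit. We never mix different lanes outside Alice's site.

For symmetric matrices $X,Y$, put

$$\langle X,Y\rangle=\begin{pmatrix}X+Y&X-Y\\X-Y&X+Y\end{pmatrix}.$$

This matrix is positive semidefinite exactly when $X$ and $Y$ are. The label $(a;a)$ contributes $\langle[a],0\rangle$, and the label $(a;-a)$ contributes $\langle0,[a]\rangle$. A visit exchanges $X$ and $Y$.

Call a matrix dark if it is a sum of terms $[a]$ with $a$ dark. Equivalently, it is positive semidefinite and annihilates $(1,\dots,1)$. If each of $X,Y$ is a dark matrix plus a nonnegative multiple of $[e_y]$, then $\langle X,Y\rangle$ is $y$-clean.

Put

$$s=\delta/m,\qquad p=(1-\delta,s,\dots,s),\qquad P=\operatorname{diag}(p),\qquad Q=P-[p].$$

The matrix $Q$ is dark, because $v^{\mathsf T}Qv=\sum_xp_x(v_x-p\cdot v)^2$.

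Between round trips, Alice will hold a bundle with Gram matrix $\langle P-Y,Y\rangle$. She starts with $Y=\eta Q$, where $0<\eta<1/2$ is fixed below. Since $P-\eta Q=[p]+(1-\eta)Q$, this bundle can consist of one input arm labeled $(p;p)$ and other input arms with dark labels $(a;\pm a)$. Taking the first arm as the source makes $\psi^b$ the photon's wave for both settings.

Her goal is $Y=P/2$. At that point all $2(m+1)$ waves are mutually orthogonal, and she can direct them to different detectors.

### The lanes

Fix

$$\theta=\frac1{3\sqrt m},\qquad n=\Big\lceil\frac{2m^2+23m^{3/2}}{\delta}\Big\rceil,\qquad k=\frac1{2n},\qquad\lambda=\frac{(m-1)k}{1-2\theta}.$$

Note that $\theta<1/4$. Put $k_m=k$, and for $1\le y<m$ define $k_y$ and $\lambda_y$ by

$$\frac{k}{k_y}=\theta+(1-2\theta)\frac{y-1}{m-1},\qquad\frac1{\lambda_y}=\frac1{k_{y+1}}-\frac1{k_y}.$$

Then $k_1=k/\theta$. For $y<m$ we have $k_y\ge k/(1-\theta)\ge(1+\theta)k$ and $0<\lambda_y\le\lambda$. Define

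$$Z_y=k_y[e_y]+\sum_{j=y}^{m-1}\lambda_j[e_{j+1}-e_j].$$

The Cauchy–Schwarz inequality gives $k_{y+1}v_{y+1}^2\le k_yv_y^2+\lambda_y(v_{y+1}-v_y)^2$ for every vector $v$. Hence

$$Z_1\succeq Z_2\succeq\dots\succeq Z_m=k[e_m].$$

This chain has a simple optical meaning. At station $y$, the photon's wave meets an empty arm at a beamsplitter. That arm carries the branch waves $y$ and $y+1$ with opposite amplitudes. In the onward direction branch $y$ cancels, and branch $y+1$ takes over.

**Lane A.** Let $\Pi$ be the orthogonal projector onto the dark vectors with $a_0=0$, and put $W=2k(1+1/\theta)\Pi$. Take

$$G_y=\langle Z_y+W,\,W\rangle\quad(y<m),\qquad G_m=\langle k[e_m],\,0\rangle.$$

These matrices are decreasing and clean, and $G'_m$ is clean. For $y<m$ we must check that

$$G'_y=\langle Z_y+W-k[e_m],\;W+k[e_m]\rangle$$

is $y$-clean. Put $h=e_m-e_y$, which is dark. The two $y$-clean labels

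$$\sqrt{2k}\,\big(\sqrt\theta\,e_y;\,-h/\sqrt\theta\big),\qquad\sqrt{2k}\,\big(-h/\sqrt\theta;\,\sqrt\theta\,e_y\big)$$

together have Gram matrix $\big\langle k[\sqrt\theta e_y-h/\sqrt\theta],\,k[\sqrt\theta e_y+h/\sqrt\theta]\big\rangle$. Subtracting this from $G'_y$, and using $e_m=e_y+h$, leaves

$$\big\langle Z_y-(1+\theta)k[e_y]+W-(1/\theta+1)k[h],\;\;(1-\theta)k[e_y]+W-(1/\theta-1)k[h]\big\rangle.$$

Since $k_y\ge(1+\theta)k$ and $[h]\preceq2\Pi$, each entry is a dark matrix plus a nonnegative multiple of $[e_y]$. So $G'_y$ is $y$-clean. Lane A increases $Y$ by $k[e_m]$.

**Lanes B$_0$ and B$_1$.** Put $d=p-e_m$, which is dark, and put $\rho=\theta/2$. On segment $y$, lane B$_0$ sends the $y$-clean labels

$$\Big(\sqrt{\rho k_y}\,e_y;\ \frac{k\,d}{\sqrt{\rho k_y}}\Big)\qquad\text{and}\qquad\Big(\sqrt{\rho\lambda_j}\,(e_{j+1}-e_j);\ \frac{k\,d}{\sqrt{\rho\lambda_j}}\Big),\quad y\le j<m.$$

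The sums over $j$ telescope, giving

$$G_y=\begin{pmatrix}\rho Z_y&k\,e_md^{\mathsf T}\\k\,d\,e_m^{\mathsf T}&(k/\rho)[d]\end{pmatrix}.$$

These matrices are decreasing. Their off-diagonal blocks do not depend on $y$, so $G'_y=FG_yF$, which is also $y$-clean. Lane B$_1$ is obtained by exchanging $a$ and $a'$. Together the two lanes increase $Y$ by $k(e_md^{\mathsf T}+d\,e_m^{\mathsf T})$.

**Lane C.** For a dark matrix $M$, take $G_y=\langle M,0\rangle$ for all $y$. This lane increases $Y$ by $M$.

Since $p=e_m+d$, running all four lanes with $M=k[d]$ increases $Y$ by $k[p]$.

### Proof of Theorem 1

Alice and Bob use $n+2$ round trips:

- Round 1 uses lane A alone.
- Rounds $2,\dots,n$ use all four lanes, with $M=k[d]$.
- Round $n+1$ uses lanes B$_0$, B$_1$ and C, with $M=k[d]$.
- Round $n+2$ uses lane C alone, with $M=(\tfrac12-\eta)Q$.

Before round $t+1$, for $1\le t\le n$, we then have

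$$Y=\eta Q+k[e_m]+(t-1)k[p].\tag{3}$$

After round $n+1$ we have $Y=\eta Q+\tfrac12[p]$, and after the last round $Y=P/2$.

We must check that Alice can always supply the outgoing bundles. Any $G\succeq0$ satisfies $G\preceq G+FGF$. So the two B lanes together need at most $\langle S,S\rangle$, where $S=\rho Z_1+(k/\rho)[d]$. By Lemma 1, rounds $2,\dots,n+1$ are possible if (3) satisfies

$$Y\succeq W+S,\qquad P-Y\succeq Z_1+k[d]+W+S.\tag{4}$$

Put $R=Q/s$, so that $v^{\mathsf T}Rv\ge\sum_{x\ge1}(v_x-p\cdot v)^2$. This inequality and $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$ give

$$\Pi\preceq R,\qquad[d]\preceq R,\qquad[e_1]\preceq2[e_m]+4R,$$

$$[e_y]\preceq2[p]+2R\quad(y\ge1),\qquad Z_1\preceq(k/\theta)[e_1]+4\lambda R.$$

Consequently

$$W\preceq(2k+2k/\theta)R,\qquad S\preceq k[e_m]+(2k+2k/\theta+2\theta\lambda)R.$$

Choose $\eta=(4k+4k/\theta+2\theta\lambda)/s$. Then

$$W+S\preceq k[e_m]+\eta Q,\tag{5}$$

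which proves the first inequality in (4).

For the second, the same estimates give

$$Z_1+k[d]+2k[e_m]\preceq(2k/\theta+4k)[p]+(2k/\theta+4\lambda+5k)R.$$

Since $\theta<1/4$, we have $(1+\theta)/(1-2\theta)\le1+6\theta$. Therefore

$$\begin{aligned}(2k/\theta+4\lambda+5k)+2\eta s&=4\lambda(1+\theta)+10k/\theta+13k\\&\le(4m+38\sqrt m+9)k\\&\le(4m+46\sqrt m)k\le s,\end{aligned}$$

where the last step is our choice of $n$. In particular, $\eta<1/2$. Also $2k/\theta+4k=(6\sqrt m+4)k\le s\le1/2$. Hence

$$Z_1+k[d]+2k[e_m]\preceq\tfrac12[p]+(1-2\eta)Q.\tag{6}$$

Adding (5) and (6) yields

$$Z_1+k[d]+W+S\preceq\tfrac12[p]+(1-\eta)Q-k[e_m].$$

The right side is at most $P-Y$, because $(t-1)k\le1/2$ in (3). This proves (4).

Round 1 is possible because $\eta Q\succeq W$ and, by the last display, $P-\eta Q\succeq Z_1+W$. The last round is possible because there $Y\succeq0$ and $P-Y=(1-\eta)Q+\tfrac12[p]\succeq M$.

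Alice ends with the Gram matrix $\operatorname{diag}(P,P)$. By Lemma 1 she can convert her bundle into arms labeled $(\sqrt{p_x}\,e_x;0)$ and $(0;\sqrt{p_x}\,e_x)$, which she leads to detectors $D_{0,x}$ and $D_{1,x}$. Every other output has zero label. For setting $b$, only the detectors $D_{b,x}$ can click, and they do so with probabilities $p_x$. The protocol is therefore reliable.

The wave $\varphi^b_x$ agrees with $\psi^b$ at $D_{b,x}$ and vanishes on the other outputs. It is thus the branch wave of that world. By (1) and (2), world $x$ has no trace on any segment $y\ne x$.

It remains to consider world 0 inside the stations and at Bob's site. The labels in each lane satisfy two linear conditions:

- In lane A, $a_0=a'_0=0$.
- In lane B$_0$, $a_0=\sigma(a')=0$.
- In lane B$_1$, $\sigma(a)=a'_0=0$.
- In lane C, $\sigma(a)=\sigma(a')=0$.

These conditions are preserved by every element acting within a lane, even when it is resolved into individual beamsplitters. Each pair implies $a_0\sigma(a)=a'_0\sigma(a')=0$. So world 0 has no trace outside Alice's site.

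Finally, $N=n+2\le(2m^2+25m^{3/2})/\delta$. ∎

To summarize, Alice learns the bit in every run. Almost always the channel shows no trace at all. In the other runs the trace stops short of Bob, or appears as an island cut off from Alice, as in the nested interferometer.

## *4. The price of the paradox*

The protocol uses many round trips, and one might hope to do with far fewer. The next result rules this out. It allows complex amplitudes, any number of arms and worlds, and arbitrary bit-dependent elements at Bob's site.

**Theorem 2.** *Consider a reliable protocol with $m\ge2$ segments. Suppose that, for each value of the bit, every world has a trace on at most one segment, and the worlds with a trace on some segment have total weight at most $\delta$. Then*

$$N\ge\frac{2(m-1)^2}{\delta}.$$

*Proof.* List the elements in time order. At each stage, a wave is a vector on the arms then present, including unused inputs and finished outputs. For a fixed bit, inner products of waves are the same at every stage.

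Fix a bit and a stage. Let $u_y$ be the restriction of $\psi$ to the arms that end at sites $y,\dots,m$, and put $q_y=\|u_y\|^2$. Then $q_1\ge\dots\ge q_m$. We claim that

$$q_m\le\frac{\delta}{4(m-1)^2}.\tag{7}$$

For a world $f$, the number $\langle\varphi_f|u_y\rangle$ is the amount of the current (1) that has collected at sites $y,\dots,m$. It is initially zero, and it changes only when current passes along segment $y$. It therefore vanishes if $f$ has no trace on that segment.

Let $\Phi_x$ be the sum of the branch waves of the worlds with a trace on segment $x$. The vectors $\Phi_x$ are mutually orthogonal, and their squared norms sum to at most $\delta$. We have just seen that $\langle\Phi_x|u_y\rangle=0$ for $x\ne y$. Since all branch waves sum to $\psi$, we also have $\langle\Phi_y|u_y\rangle=\langle\psi|u_y\rangle=q_y$.

We may assume $q_m>0$. Put

$$\Phi=\sum_{x=1}^m(-1)^x\Phi_x,\qquad\xi=\sum_{j=1}^{m-1}\frac{(-1)^j}{\sqrt{q_jq_{j+1}}}\,(u_j-u_{j+1}).$$

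The vectors $u_j-u_{j+1}$ have disjoint supports and squared norms $q_j-q_{j+1}$. Hence

$$\|\Phi\|^2\le\delta,\qquad\|\xi\|^2=\frac1{q_m}-\frac1{q_1},\qquad\langle\Phi|\xi\rangle=\sum_{j=1}^{m-1}\frac{q_j+q_{j+1}}{\sqrt{q_jq_{j+1}}}\ge2(m-1).$$

The Cauchy–Schwarz inequality now gives (7).

The overlap $\langle\psi^0|\psi^1\rangle$ starts at 1 and, by reliability, ends at 0. It changes only at visits. A visit acts only on arms that end at Bob's site, so it changes the overlap by at most

$$2\|u_m^0\|\,\|u_m^1\|\le\frac{\delta}{2(m-1)^2}.$$

The bound on $N$ follows. ∎

The final paragraph is the overlap argument also used by Griffiths (2023). The new ingredient is (7), which shows that keeping each world's trace on one segment forces the wave at Bob's site to be weak.

Together, Theorems 1 and 2 show that the least possible number of visits lies between $2(m-1)^2/\delta$ and $(2m^2+25m^{3/2})/\delta$. It is therefore

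$$\big(2+O(m^{-1/2})\big)\,\frac{m^2}{\delta},$$

uniformly in $0<\delta<1$.

## *5. Common sense regained: the worlds taken together*

No world of our protocol contains a carrier that crosses the channel. One might fear that the MWI explanation has broken down. It has not, because the continuity found by McQueen and Vaidman in their examples holds in general. The proof needs only the current (1) and the known sum rule for weak values (Aharonov and Botero 2005).

**Theorem 3.** *In any interferometer as defined in section 2:*

*(a) An arm has a trace in some world exactly when $\psi$ is nonzero on it. Every such arm lies on a directed path of such arms from the source to a detector.*

*(b) In a reliable protocol, for each value of the bit, one of these paths runs from Alice's source through Bob's site to one of her detectors.*

*(c) A world in which the photon is absorbed at Bob's site has, by itself, a trace along a directed path from the source to Bob.*

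*Proof.* Summing (1) over worlds gives

$$\sum_fp_f\,w_f(\gamma)=|\psi(\gamma)|^2.$$

If $\psi(\gamma)\ne0$, some term is nonzero. If $\psi(\gamma)=0$, all terms vanish by (1). A unitary element has a nonzero incoming amplitude exactly when it has a nonzero outgoing one. We can therefore follow nonzero amplitudes backward from $\gamma$ to the source and forward to a detector. This proves (a).

If $\psi^b$ vanished throughout Bob's site, it would also be the photon's wave for the other bit, contradicting reliability. So (a) gives a path through his site. It ends at a detector that can click, and all such detectors are Alice's. This proves (b).

For (c), start at the absorber, where the world's current is $p_f>0$. By conservation we can follow nonzero current backward until we reach an input. That input is the source, since $\psi$ vanishes on all the others. ∎

Part (c) explains why the earlier examples have a world containing the journey. A shutter can change the photon's wave only if some amplitude strikes it, and then there is a world in which it absorbs the photon. So Theorem 1 could not hold for a sender who signals by inserting shutters.

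Part (b) shows that every segment must have a trace in some world. Theorem 1 is thus extreme in two respects: "one segment" cannot be replaced by "none", and $\delta$ cannot be zero. It also follows that world $x$ of our protocol does have a trace on segment $x$. Since world 0 contributes nothing outside Alice's site, we obtain the following.

**Corollary.** *In the protocol of Theorem 1, the traces of a collection of worlds form a continuous link between Alice and Bob if and only if the collection contains all of the worlds $1,\dots,m$.*

Leaving out a single one of these worlds breaks the link, however small its weight.

We conclude with three possible concerns. The first is that a gap in the channel can be arranged classically. Gisin (2013) pointed out that an intermediary can do this by sending a photon exactly when he receives none. But our stations have no light sources and take no decisions. Moreover, classical intermediaries could not match Theorem 1 even if they had sources. Once all their random choices are fixed, each segment must be used for at least one value of the bit, or Alice would see no difference. Some run therefore uses at least $m/2$ segments, which is more than one when $m\ge3$.

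The second concern is that worlds $1,\dots,m$ may have traces inside the stations. We have not excluded this. Such traces cannot link Alice to Bob, since in each of these worlds $m-1$ entire segments are free of trace.

The third is that we count only first-order traces, and only outcomes whose probability survives as $\epsilon\to0$. This is the convention of McQueen and Vaidman and of Aharonov and Vaidman (2019). At finite coupling there are errors of probability $O(\epsilon^2)$ and records of higher order, and our theorems say nothing about them. Some such convention is unavoidable. In any reliable protocol some complete path through Bob's site has nonzero amplitude. If it has $L$ arms, the amplitude for a record on all of them is $\epsilon^L$ times that amplitude.

Within this convention, the case for taking the worlds together is stronger than the earlier examples showed. There, one could discard the paradoxical runs as a biased sample, or point to another world in which the photon made an ordinary journey. Here no run is discarded and no such world exists. The carrier has a continuous trace only in the physical universe as a whole, where each of $m$ worlds supplies one segment of it.
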